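\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remarks}[defn]{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\bar P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sharp error bounds for opinion dynamics on directed networks\\ with vanishing media influence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the opinion model of Fraiman, Lin and Olvera-Cravioto, in which $n$ individuals give weight $c$ to their neighbors in a directed network and weight $d$ to external media. For fixed $d>0$, the distribution of opinions is known to approach the one computed on the local limit of the network. We find the error of the tree approximation, and its range of validity, when individuals choose their neighbors independently according to arbitrary laws. At any time $k\le\infty$, the mean squared error for smooth statistics is at most a universal constant times $\eta L\min\{L,1/\beta\}$. Here $L=1+c\min\{k,1/d\}$, the parameter $\eta$ controls the expected trust placed in any one person, and $\beta$ measures branching. The bound is optimal in all three parameters. For stochastic block models of any density it gives an error of order $(nd)^{-1/2}$ at most, and it covers the DeGroot model $d=0$ up to time $o(n)$. For homogeneous networks we determine exactly which Galton--Watson limits remain valid for all $d>0$.
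\end{abstract}

\section{Introduction}

A standard way to predict opinions on a large social network is to replace the network by a branching tree, on which means and variances can be computed. Fraiman, Lin and Olvera-Cravioto \cite{FLO} justified this step for a model that combines averaging over neighbors with random media signals. Their main result, Theorem~2 in \cite{FLO}, assumes that the media have a fixed weight $d>0$, that the law of the signals is Lipschitz in the vertex marks, and that the network is strongly coupled with a local limit. It states that the empirical distribution of opinions, at a fixed time or in stationarity, converges to the law of the opinion of the root of the limit. No rate is given.

The tree formulas are of particular interest when $d$ is small, since they then predict consensus. This is also where the approximation is hardest to justify. An opinion depends on individuals at distance about $c/d$, where $c$ is the weight of the neighbors. A sparse random graph on $n$ vertices looks like a tree only to depth of order $\log n$, and even a single random path meets itself after about $\sqrt n$ steps.

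This paper shows that the tree approximation survives well beyond both scales, up to depth $o(n)$, and finds its error. We consider all networks in which individuals choose their neighbors, weights and media independently of one another. Their laws may all be different, and no moment, continuity or mixing condition is imposed. The parameters and the time may depend on $n$, and $d$ may be zero at finite times. The mean squared error is at most of order $L/n$ in the usual models, where $L$ is the depth on which opinions depend, and a matching lower bound holds. The proof follows random walkers that meet their own past many times, and shows that the effects of these meetings cancel.

Section~\ref{sec:model} describes the model. Section~\ref{sec:typical} states the error bound and its optimality. Section~\ref{sec:explicit} applies the bound to specific networks and settles the full range of parameters for homogeneous ones. Earlier work is discussed in Section~\ref{sec:lit}, and Section~\ref{sec:proofs} contains the proofs.

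\section{Model Description}\label{sec:model}

Let $V=\{1,\dots,n\}$, $n\ge2$. Individual $i$ has $D_i$ inbound edges. The $r$th one comes from $\ell(i,r)$ and carries a normalized weight $P(i,r)\ge0$, with $\sum_rP(i,r)=1$ if $D_i>0$. If $D_i=0$ we call $i$ a \emph{source}. Put $P_{ij}=\sum_rP(i,r)1(\ell(i,r)=j)$. Given $c,d\ge0$ with $c+d\le1$ and initial opinions $R_i^{(0)}\in[-1,1]$, the opinions evolve by
\begin{equation}\label{eq:rec}
R_i^{(k+1)}=c\sum_jP_{ij}R_j^{(k)}+W_i^{(k)}+(1-c-d)R_i^{(k)},\qquad |W_i^{(k)}|\le d+c\,1(D_i=0).
\end{equation}
The main example of external signals is
\begin{equation}\label{eq:media}
W_i^{(k)}=c\,Q_i1(D_i=0)+dZ_i^{(k)},
\end{equation}
with an internal opinion $Q_i$ and media signals $Z_i^{(k)}$ in $[-1,1]$. The choice $Z_i^{(k)}=Q_i$ gives the Friedkin--Johnsen model \cite{FJ}, and $d=0$ gives the DeGroot model \cite{DG}.

The \emph{data} $\omega_i$ of individual $i$ consist of its attributes, the origins and weights of its inbound edges, its initial opinion, and its signals $\{W_i^{(k)}:k\ge0\}$. The signals are i.i.d.\ given the rest of $\omega_i$. Our standing assumption is that the network has \emph{independent neighborhoods}, meaning that $\omega_1,\dots,\omega_n$ are independent. The components of a single $\omega_i$ may be dependent.

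When $d>0$ we allow $k=\infty$, and set
\[
\mathbf R^{(\infty)}=\sum_{s\ge0}\big(cP+(1-c-d)I\big)^s\,\mathbf W^{(s)}.
\]
Given the marked graph, this vector has the stationary law of \eqref{eq:rec}; see \cite[Theorem 1]{FLO} and its proof. The object of study is the empirical distribution $\mu^{(k)}=n^{-1}\sum_i\delta_{R_i^{(k)}}$.

\section{Typical Behavior}\label{sec:typical}

We first specify the tree with which the network is compared.

\begin{defn}
Grow a tree whose nodes have types in $V$, starting from a root of type $i$. A node of type $j$ receives an independent copy of $\omega_j$, and has one child for each inbound edge in that copy. The type of the child is the origin of the edge. Run \eqref{eq:rec} on this tree and let $\cR_i^{(k)}$ be the opinion of the root. The \emph{branching approximation} of $\mu^{(k)}$ is $\mu_*^{(k)}=n^{-1}\sum_i\operatorname{law}(\cR_i^{(k)})$.
\end{defn}

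Write $\bP=\E[P]$ and $\eta_j=\max_i\bP_{ij}$. We describe the network by two numbers $\beta\in[0,1]$ and $\eta\ge1/n$ such that, for all $i,j\in V$:
\begin{enumerate}[label=(A\arabic*)]
\item $\E[P_{ij}^2]\le(1-\beta)\bP_{ij}$;
\item $\eta_j\le\eta$, and $\E\sum_{r\ne r'}P(i,r)P(i,r')1(\ell(i,r)=\ell(i,r'))\le\eta$;
\item either $\max_j\sum_i\eta_i\bP_{ij}\le\eta$, or $\sqrt{2+\log n}\,\max_j\eta_j\le\eta$.
\end{enumerate}
Every network admits such numbers. Condition (A1) says that an edge usually shares its listener's trust with other edges. The second part of (A2) is void without parallel edges. The first option in (A3) holds with $\eta=K\max_j\eta_j$ if $\sum_j\eta_j\le K$, or if the column sums of $\bP$ are at most $K$.

For laws on $[-1,1]$, let $\dist_1$ be the Wasserstein distance, and let
\[
\dist_3(\mu,\mu')=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\mu'\Big|:\ f\in C^3,\ \max_{0\le l\le3}\|f^{(l)}\|_\infty\le1\Big\}.
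\]
Throughout, $C$ is a universal constant whose value may change. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any network with independent neighborhoods, any $c,d\ge0$ with $c+d\le1$, and any $0\le k\le\infty$, with $k<\infty$ if $d=0$. Then
\[
\E\Big[\dist_3\big(\mu^{(k)},\mu_*^{(k)}\big)^2\Big]\le C\varepsilon,\qquad\text{where}\quad
\varepsilon=\eta L\min\Big\{L,\frac1\beta\Big\},\quad L=1+c\min\Big\{k,\frac1d\Big\}.
\]
If every individual is a source with probability at least $\pi_0>0$, the bound also holds with $\varepsilon=\eta/\pi_0^2$.
\end{theorem}

The bound cannot be improved, even for the average opinion.

\begin{theorem}\label{thm:lower}
Let $n\ge64$, $0\le\beta\le1/8$, $0<d\le1/8$, $c=1-d$ and $k=\infty$. There is a network with independent neighborhoods that satisfies (A1)--(A3) with this $\beta$ and with $\eta=1/n$, for which
\[
\E\Big[\Big(\int x\,d\mu^{(\infty)}-\int x\,d\mu_*^{(\infty)}\Big)^2\Big]\ge C^{-1}\min\big\{1,\ \eta L\min\{L,1/\beta\}\big\}.
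\]
\end{theorem}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item Mollifying a Lipschitz function gives $\dist_1\le C\dist_3^{1/3}$, so $\E\,\dist_1(\mu^{(k)},\mu_*^{(k)})\le C\varepsilon^{1/6}$. Hence, if $\varepsilon\to0$, both assertions of \cite[Theorem 2]{FLO} hold at time $k$ with the branching approximation in place of the limit. Averages of continuous functions converge in probability, and the opinion of a uniformly chosen individual can be coupled with the tree opinion with vanishing $L^1$ error.

\item Suppose $\eta=O(1/n)$ and $\beta$ is bounded below. For fixed $d>0$ the error in $\dist_3$ is $O(n^{-1/2})$, uniformly in time. It tends to zero uniformly in time whenever $nd\to\infty$, and uniformly in $d\ge0$ whenever $k=o(n)$. Without branching, the critical depth drops from $n$ to $\sqrt n$.

\item A local limit alone cannot handle any sequence $d_n\to0$. Take $c=1-d_n$, $Q_i=1$ and $Z_i^{(k)}=0$ in \eqref{eq:media}. Let each individual be a source with probability $a_n=\max\{d_n,1/n\}^{1/4}$, and otherwise listen equally to two uniformly chosen people. The local limit is the binary tree, on which every stationary opinion is $0$. Yet the walker of Section~\ref{sec:walk} meets a source within $a_n^{-3/2}$ moves with high probability, so the average opinion tends to $1$. This is why the tree must keep the parameters of the finite network.

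\item Theorem~\ref{thm:main} does not cover the configuration model or preferential attachment, which \cite{FLO} treats for fixed $d$. We do not know whether (A3) can be omitted. It costs at most a factor of order $\sqrt{\log n}$, and only a constant in the examples below. We do not claim that the exponent $1/6$ for $\dist_1$ is optimal.
\end{enumerate}
\end{remarks}

\section{Explicit Characterizations}\label{sec:explicit}

\subsection{Inhomogeneous random digraphs}

Let $i$ listen to $j$ with probability $p_{ij}$, independently over ordered pairs, and give equal weights to its neighbors. Put $\lambda_i=\sum_jp_{ij}$. Suppose that $\lambda_i\ge\lambda_0>0$ and $p_{ij}\le\lambda_i\min\{1/2,K\varpi_j\}$ for a probability vector $\varpi$ and some $K\ge1$. This covers Erd\H os--R\'enyi graphs, stochastic block models and their degree-corrected versions, at any density, when the expected in-degrees are bounded below.

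Let $N$ count the neighbors of $i$ other than $j$, and let $\lambda=\E N\ge\lambda_i/2$. Then $\bP_{ij}=p_{ij}\E[(1+N)^{-1}]$ and $(1+\lambda)^{-1}\le\E[(1+N)^{-1}]\le\lambda^{-1}$. It follows that $\bP_{ij}\le2K\varpi_j$ and
\[
\bP_{ij}-\E[P_{ij}^2]\ge\frac{p_{ij}}2\,\E\Big[\frac{1(N\ge1)}{1+N}\Big]\ge\frac12\big(1-(1+\lambda)e^{-\lambda}\big)\bP_{ij}.
\]
Thus $\beta>0$ can be chosen to depend only on $\lambda_0$, and $\eta=4K^2\max_j\varpi_j$. The mean squared error is $O(L\max_j\varpi_j)$, with no restriction on the tail of the popularities $\varpi_j$.

\subsection{Polarization}

No mixing between communities is required. Take two communities of size $n/2\ge2$, with constant media signals $+1$ and $-1$. Each individual listens equally to two people, each drawn uniformly from the other community with probability $\theta$ and from its own otherwise. Then $\eta=2/n$ and $\beta=1/4$ are admissible for every $\theta$. On the tree, the mean stationary opinions of the two communities are $\pm d/(d+2c\theta)$. So the passage from polarization to consensus takes place at $d\asymp c\theta$, and Theorem~\ref{thm:main} validates the tree through this window whenever $nd\to\infty$.

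\subsection{Galton--Watson limits}

Fix a law for the mark of an individual, which comprises its attributes, its in-degree and its normalized weights. In a \emph{homogeneous network} the marks are i.i.d.\ with this law, and the origins of the edges are independent and uniform on $V$, with loops and parallel edges allowed. The signals have the form \eqref{eq:media}, where the law of $Z_i^{(k)}$ is a fixed measurable function of the mark. Types then play no role. The tree is the marked Galton--Watson limit of the network, and $\mu_*^{(\infty)}$ is the law of the variable $\cR^*$ of \cite{FLO}. Put
\[
\pi_0=\PP(D_1=0),\qquad\pi_1=\PP\big(\max_rP(1,r)=1\big).
\]

\begin{theorem}\label{thm:GW}
Consider homogeneous networks with parameters $c_n$ and $d_n>0$, and the statement
\begin{equation}\label{eq:conv}
\E\,\dist_1\big(\mu^{(\infty)},\operatorname{law}(\cR^*)\big)\to0,\qquad n\to\infty,
\end{equation}
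where $\cR^*$ is computed with $c_n$ and $d_n$.
\begin{enumerate}
\item If $\pi_0=0$ and $0<\pi_1<1$, then \eqref{eq:conv} holds when $c_n/(nd_n)\to0$. This condition is also necessary if $Z_i^{(k)}=Q_i$ is a fair sign independent of the rest of the mark.
\item For every other law of the mark, \eqref{eq:conv} holds for all $c_n$ and $d_n$.
\end{enumerate}
\end{theorem}

The obstruction in the first case is a bounded group of people who listen only to one another. Once $c_n/d_n$ is of order $n$, such a group influences a positive fraction of the population.

\section{Related Literature}\label{sec:lit}

The closest work is \cite{FLO}, from which we take the model. Andreou and Olvera-Cravioto \cite{AO} extended the analysis to block models with diverging degrees and several topics. They keep $d>0$ fixed and obtain a mean-field approximation, uniformly in time. For degrees above $\log n$ they also bound the error uniformly over vertices, which Theorem~\ref{thm:main} does not do. Concentration around the expected graph is proved in \cite{WXJ} for the Friedkin--Johnsen model on undirected graphs with at least logarithmic degrees.

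On sparse graphs, limit theorems for more general dynamics appear in \cite{FLO2,LRW}. Amini and Wu \cite{AW} replace contraction by coalescence of extremal iterations on the limiting graph. These results rest on neighborhoods of fixed depth. Vial and Subramanian \cite{VS} treat a related learning model on the configuration model, with a vanishing fraction of bots and a horizon of order $\log n$. We know of no earlier error bound for the tree approximation that reaches depth $o(n)$.

Several of our tools are borrowed. The description of opinions by backward random walks is classical, and is combined with fast mixing in \cite{ACFO}. Generating the graph along with the walkers is the method of Bordenave, Caputo and Salez \cite{BCS,BCS2}, whose way of counting collisions we follow in the last case of Theorem~\ref{thm:GW}. The function $\varphi$ below is a corrector, in the sense familiar from random walks in random environments. The passage from moments to characteristic functions uses the Poisson estimator; see \cite{BPRF}. The new part is the control of walkers with many collisions, in Lemmas~\ref{lem:mass}--\ref{lem:boot}.

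\section{Proofs of the main results}\label{sec:proofs}

\subsection{Opinions as outputs of walkers}\label{sec:walk}

A \emph{task} consists of a horizon $B\in\{0,1,\dots\}$ and complex payoffs $F_j(t)$, $j\in V$, $0\le t\le B$, where $F_j(t)$ is a function of $\omega_j$ and $|F_j(t)|\le1$. A \emph{walker} with this task moves from $j$ to $\ell(j,r)$ with probability $P(j,r)$. It stops when it is at a source or has made $B$ moves. If it stops at $j$ after $t$ moves, its \emph{output} is $F_j(t)$. Different walkers are independent given the data.

Let $U_i^{(s)}=W_i^{(s)}/(d+c1(D_i=0))$, with $0/0=0$. Then \eqref{eq:rec} reads
\[
R_i^{(s+1)}=c\Big(\sum_jP_{ij}R_j^{(s)}+1(D_i=0)U_i^{(s)}\Big)+dU_i^{(s)}+(1-c-d)R_i^{(s)}.
\]
Label the times $k-1,k-2,\dots,0$ independently \emph{move}, \emph{media} or \emph{stay}, with probabilities $c$, $d$ and $1-c-d$. For $k=\infty$, label the indices $0,1,2,\dots$ instead. Let $s_0,\dots,s_{B-1}$ be the moves that precede the first media label, or all moves if there is none. Put $F_j(t)=U_j^{(s_t)}$ for $t<B$. Put $F_j(B)=U_j^{(s)}$ if the first media label is at $s$, and $F_j(B)=R_j^{(0)}$ if there is none.

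Iterating the display shows that $R_i^{(k)}$ is the expected output, given the data, of a walker started at $i$ with this random task. The same holds on the tree. The horizon is dominated by a binomial$(k,c)$ variable and by a geometric variable with mean $c/d$. Therefore
\begin{equation}\label{eq:B}
\E(B+1)^8\le CL^8.
\end{equation}

For a fixed task put $b_j(t)=1(D_j=0)F_j(t)$ for $t<B$, $b_j(B)=F_j(B)$, and $b_j(t)=0$ for $t>B$. Define $u(j,t)=0$ for $t>B$, and
\[
u(j,t)=\E\,b_j(t)+\sum_l\bP_{jl}u(l,t+1),\qquad 0\le t\le B.
\]
Then $|u|\le1$, and $u(j,0)$ is the expected output on a tree whose root has type $j$. The following estimate is the core of the paper.

\begin{prop}\label{prop:sep}
Let $\beta>0$, let $S\subseteq V$, and let $x_1,\dots,x_p\notin S$ be distinct. For $1\le r\le p$, let walker $r$ start at $x_r$ with a fixed task of horizon less than $M$, function $u_r$ and output $O_r$. Then
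\[
\Big|\E\Big[\prod_rO_r\ \Big|\ \omega_i,\,i\in S\Big]-\prod_ru_r(x_r,0)\Big|\le C\eta pM\Big(|S|+\frac p\beta\Big).
\]
\end{prop}

In Sections~\ref{sec:expl}--\ref{sec:sep} we condition on the data in $S$ and write
\[
T=pM,\qquad\gamma=\eta/\beta,\qquad\mathsf F=S\cup\{x_1,\dots,x_p\}.
\]
We may assume that $p\gamma T$ is below a small universal constant, since otherwise the proposition is trivial. In particular $\eta T\le1$.

\subsection{The exploration}\label{sec:expl}

Let $A\subseteq V$. Consider the walk with transition matrix $P$ and no horizon, killed after it visits a source. For $x\notin A$, let $H_A(a;x,s)$ be the probability, given the data, that the walk from $a$ is first outside $A$ at time $s\ge0$ and is then at $x$. It depends only on the data in $A$. For $x\notin A$ and a given $j\notin A$, put
\begin{gather*}
H_A(a,x)=\sum_sH_A(a;x,s),\qquad z(x)=\sum_{a\in A}H_A(a,x),\qquad Y=1+z(j)=\sum_{a\in V}H_A(a,j),\\
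q(x,s)=\sum_lP_{jl}H_A(l;x,s-1),\qquad q(x)=\sum_{s\ge1}q(x,s),\qquad\varrho=q(j).
\end{gather*}
All these functions of $x$ are zero on $A$. If $\varrho<1$, adding $j$ to $A$ changes $z(x)$ to $z(x)+Yq(x)/(1-\varrho)$ for $x\notin A\cup\{j\}$.

We run the walkers one after another, revealing data only when needed. Set $A_0=\emptyset$. At the start of step $m$, the current walker is at a vertex $j=j_m$ outside $A=A_{m-1}$ and has made $t_m$ moves. Let $Y_m$ be the corresponding $Y$, and put
\[
\alpha_m=\eta\big(\beta Y_m^2+1/\beta\big)\ge2\eta Y_m.
\]
If $\alpha_1+\dots+\alpha_m>1$, we abort without performing the step. Otherwise we do the following.
\begin{enumerate}[label=(\roman*)]
\item Reveal $\omega_j$, and toss a coin $\chi\in\{0,1\}$ with success probability $(1-\varrho)^2$. Set $A_m=A\cup\{j\}$ if $\chi=1$, and $A_m=A$ otherwise.
\item Independently of $\chi$, run the walker until it stops or makes a move to a vertex outside $A$. In the second case we say that it \emph{lands} there.
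\item Abort if $\chi=0$, or if the walker lands on $j$ or in $\mathsf F$. Otherwise start the next step at the landing vertex or, if the walker has stopped, at the starting point of the next walker.
\end{enumerate}
The first step of each walker is called \emph{initial}. No vertex of $S$ is ever revealed. The steps of one walker have distinct values of $t_m$, so at most $T$ steps are performed.

Sums over $m$ range over the performed steps, and $m\in r$ means that step $m$ belongs to walker $r$. All processes are frozen after the last step. We write $\E_m$ for expectation given everything that happened before step $m$. Within a step we drop the index $m$, and a prime denotes the value after the step.

Write $q(x)=P_{jx}+q_0(x)$. Then $\E_mq_0(x)\le\eta z(x)$, and $q(x)^2\le P_{jx}^2+2q_0(x)$. Hence
\begin{equation}\label{eq:q}
\E_mq(x)\le\bP_{jx}+\eta z(x),\qquad\E_mq(x)^2\le(1-\beta)\bP_{jx}+2\eta z(x),\qquad\E_m\varrho\le\eta Y.
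\end{equation}

We will use one form of Gronwall's inequality repeatedly. Let $\Xi_m\ge0$ be known after step $m$, with $\Xi_0$ deterministic. Suppose that $\E_m\Xi_m\le(1+C\alpha_m)\Xi_{m-1}+a_m-a_m^-$, where $a_m,a_m^-\ge0$ are known before step $m$. Then, with the supremum over stopping times,
\begin{equation}\label{eq:gron}
\sup_\tau\E\,\Xi_\tau+\E\sum_m\big(\alpha_m\Xi_{m-1}+a_m^-\big)\le C\Big(\Xi_0+\E\sum_ma_m\Big).
\end{equation}
Indeed, the weights $\lambda_m=\prod_{i\le m}(1+(C+1)\alpha_i)^{-1}$ lie in $[e^{-C-1},1]$, and they satisfy $\E_m[\lambda_m\Xi_m]\le\lambda_{m-1}\Xi_{m-1}+\lambda_m(a_m-a_m^--\alpha_m\Xi_{m-1})$.

The number $Y_m$ measures how many vertices funnel into $j_m$. The first lemma shows that branching keeps it of order $1/\beta$, even at the vertices singled out by an arbitrary weight $h$.

\begin{lemma}\label{lem:mass}
For $h:V\to[0,\infty)$ let $\tilde h=\frac\beta2\sum_{s\ge0}(1-\frac\beta2)^s\bP^{s+1}h$. Then
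\[
\E\sum_m\alpha_mh(j_m)\le C\gamma\,\E\sum_m(h+\tilde h)(j_m).
\]
Moreover, $\PP(\text{abort})\le C\gamma T+C\eta T|\mathsf F|$.
\end{lemma}

\begin{proof}
Let $g=\sum_{s\ge0}(1-\beta/2)^s\bP^sh$ and $G=(\bP g)(j)=2\tilde h(j)/\beta$. Then $g(j)=h(j)+(1-\beta/2)G$. Consider
\[
\Xi=\sum_xg(x)\big(z(x)^2+z(x)/\beta\big).
\]
When $\chi=1$, the term $x=j$ disappears and $z$ increases elsewhere. That term is at most $\Xi$, and $\E_m(1-\chi)\le2\eta Y$. The success probability of the coin cancels the factors $1/(1-\varrho)$ in the increase. Hence
\[
\E_m\Xi'-\Xi\le2\eta Y\Xi-g(j)\Big((Y-1)^2+\frac{Y-1}\beta\Big)+\sum_xg(x)\,\E_m\Big[Y^2q(x)^2+2Yz(x)q(x)+\frac{Yq(x)}\beta\Big].
\]
By \eqref{eq:q}, and $\bP_{jx}\le\eta$ in the middle term, the last sum is at most
\[
(1-\beta)Y^2G+YG/\beta+(2\eta\beta Y^2+3\eta Y)\Xi.
\]
The total coefficient of $G$ is
\[
(1-\beta)Y^2+\frac Y\beta-\Big(1-\frac\beta2\Big)\Big((Y-1)^2+\frac{Y-1}\beta\Big)\le-\frac{\beta Y^2}2+\frac{5Y}2+\frac1\beta\le\frac5\beta.
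\]
Therefore $\E_m\Xi'\le(1+5\alpha)\Xi+10\tilde h(j)/\beta^2-h(j)(Y-1)^2$, and \eqref{eq:gron} gives
\begin{equation}\label{eq:mass}
\sup_\tau\E\,\Xi_\tau+\E\sum_mh(j_m)(Y_m-1)^2\le C\beta^{-2}\,\E\sum_m\tilde h(j_m).
\end{equation}
Since $\alpha\le2\eta\beta(Y-1)^2+3\gamma$, the first claim follows.

Now take $h=1$. Then $\E\sum_m\alpha_m\le C\gamma T$. If a step is refused, its $\alpha$ is at most $2\eta\beta\Xi+3\gamma$, with $\Xi$ at its final value. By \eqref{eq:mass} and Markov's inequality, a step is refused with probability at most $C\gamma T$. By \eqref{eq:q}, a failed coin or a landing on $j_m$ occurs at some step with probability at most $\E\sum_m3\eta Y_m\le C\gamma T$.

Finally let $\Xi^{\mathsf F}=|\mathsf F|+\sum_{x\in\mathsf F}z(x)$. By \eqref{eq:q}, step $m$ lands in $\mathsf F$ with conditional probability at most $\eta\Xi^{\mathsf F}_{m-1}$, and $\E_m\Xi^{\mathsf F}_m\le(1+\eta Y_m)\Xi^{\mathsf F}_{m-1}$. By \eqref{eq:gron}, these landings have total probability at most $C\eta T|\mathsf F|$.
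\end{proof}

\subsection{Cancellation of the drift}

Let $\xi_j(t)$, $j\in V$, $t\ge0$, be bounded real functions of $\omega_j$ that have mean zero and vanish for $t\ge M$. Define the corrector $\varphi_A$ and the drift $\psi_A$ as follows. Set $\varphi_A(a,t)=0$ if $a\notin A$ or $t\ge M$, and
\[
\varphi_A(a,t)=\xi_a(t)+\sum_lP_{al}\varphi_A(l,t+1)\quad(a\in A),\qquad
\psi_A(x,t)=\sum_a\bP_{xa}\varphi_A(a,t+1)\quad(x\in V).
\]
Thus $\varphi_A(a,t)$ is the expected sum of the $\xi$'s that the walk collects before it leaves $A$. Write $\psi_m=\psi_{A_m}$, and let $\sum^*$ denote a sum over non-initial steps.

\begin{lemma}\label{lem:drift}
Let $h(j)=\sum_t\E\,\xi_j(t)^2$. For every walker $r$,
\[
\E\sum\nolimits^*_{m\in r}\psi_{m-1}(j_m,t_m)^2\le C\Sigma,\qquad\text{where }\ \Sigma=\gamma\,\E\sum_m\alpha_mh(j_m).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^2$ norm in the variable $t\ge0$, and put $\Lambda=\sum_a\|\varphi_A(a,\cdot)\|^2$.

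\emph{One step.} Let $\zeta(t)=\xi_j(t)+\sum_aP_{ja}\varphi_A(a,t+1)$. Then $\E_m\zeta=\psi(j,\cdot)$, and by Jensen's inequality
\begin{equation}\label{eq:v}
v:=\E_m\|\zeta\|^2\le2h(j)+2\eta\Lambda.
\end{equation}
Let $w_0=\varphi_{A\cup\{j\}}(j,\cdot)$ and $w=\chi w_0$. The Markov property gives
\[
\varphi'(a,t)=\varphi(a,t)+\sum_sH_A(a;j,s)\,w(t+s),\qquad w_0(t)=\zeta(t)+\sum_sq(j,s)\,w_0(t+s).
\]
So $\|w_0-\zeta\|\le\varrho\|w_0\|$ and $(1-\varrho)\|w_0\|\le\|\zeta\|$. Averaging over the coin and using \eqref{eq:q},
\begin{equation}\label{eq:w}
\E_m\|w\|^2\le v,\qquad\|\E_mw-\psi(j,\cdot)\|\le3\,\E_m[\varrho\|\zeta\|]\le3\sqrt{\eta Yv}.
\end{equation}
Since $\sum_aH_A(a,j)^2\le Y$, it follows that
\begin{equation}\label{eq:Lam}
\E_m\Lambda'-\Lambda\le2\sqrt{Y\Lambda}\,\|\E_mw\|+Yv\le4\eta Y\Lambda+\eta^{-1}\|\psi(j,\cdot)\|^2+4Yv.
\end{equation}
The increment of the drift, for $t\ge0$, is
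\[
\Delta(x,t):=\psi'(x,t)-\psi(x,t)=\sum_s\kappa(x,s)\,w(t+s),\qquad\kappa(x,s)=\sum_a\bP_{xa}H_A(a;j,s-1).
\]
Here $\kappa(x):=\sum_s\kappa(x,s)\le\eta Y$. Also $\|\Delta(x,\cdot)\|\le\kappa(x)\|w\|$ and $\|\E_m\Delta(x,\cdot)\|\le\kappa(x)\|\E_mw\|$.

\emph{A potential for the drift.} We construct numbers $\Gamma(t)\ge0$, $t\in\mathbb Z$, determined by the data in $A$ and zero for $A=\emptyset$. With $\Gamma=\sum_t\Gamma(t)$ and $\pi(t)=(\E_m\Gamma'(t)-\Gamma(t))_+$, they will satisfy
\begin{equation}\label{eq:pi}
\sum_t\pi(t)\le C\big(\eta Y\sqrt\Gamma\,\|\E_mw\|+\eta Y\Gamma+\eta^2Y^2v\big).
\end{equation}

Suppose that the first option in (A3) holds. Set $\psi(x,t)=0$ for $t<0$, and define
\[
\nu(x,s)=\sum_{a\in V}\eta_aH_A(a;x,s-1),\qquad\Gamma(t)=\sum_{x,s}\nu(x,s)\,\psi(x,t+s)^2.
\]
With $\nu(x)=\sum_s\nu(x,s)$ we have $\Gamma=\sum_x\nu(x)\|\psi(x,\cdot)\|^2$. Note that $\E_mq(x,s)\le\nu(x,s)$ and $\nu(j)\le\eta Y\le1$. The measure $\nu$ is bounded by $(\eta_x)_{x\in V}$ plus a measure of mass at most $\eta|A|\le1$. Hence (A3) gives $\sum_x\nu(x)\kappa(x)\le2\eta Y$, and so $\sum_x\nu(x)\kappa(x)^2\le2\eta^2Y^2$.

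In the step, $\nu(x,s)$ grows by at most an amount $\nu^+(x,s)\ge0$, where $\nu^+(x):=\sum_s\nu^+(x,s)$ equals $\chi\,\nu(j)q(x)/(1-\varrho)$ for $x\ne j$, and $\nu^+(j)=0$. Thus $\sum_x\nu^+(x)\le1$ and $\E_m\nu^+(x)\le\eta Y\nu(x)$. Expanding the square in $\Gamma'(t)$ and summing over $t$,
\[
\sum_t\pi(t)\le\sum_x\nu(x)\Big(2\|\psi(x,\cdot)\|\,\|\E_m\Delta(x,\cdot)\|+\E_m\|\Delta(x,\cdot)\|^2\Big)+\E_m\sum_x\nu^+(x)\|\psi'(x,\cdot)\|^2.
\]
The first sum is at most $3\eta Y\sqrt\Gamma\|\E_mw\|+2\eta^2Y^2v$, and the second is at most $2\eta Y\Gamma+2\eta^2Y^2v$. This proves \eqref{eq:pi}.

Given $\omega_j$ and $\chi$, the walker lands at $x$ after $s$ further moves with probability at most $q(x,s)$. Let $J$ be the indicator that step $m+1$ is performed and is not initial. Using $\psi'^2\le2\psi^2+2\Delta^2$, we obtain
\begin{equation}\label{eq:land}
\begin{aligned}
\E_m\big[J\,\|\psi_m(j_{m+1},\cdot)\|^2\big]&\le2\Gamma_{m-1}+2\eta^2Y_m^2v_m,\\
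\E_m\big[J\,\psi_m(j_{m+1},t_{m+1})^2\big]&\le2\Gamma_{m-1}(t_m)+2\eta^2Y_m^2v_m.
\end{aligned}
\end{equation}

Suppose instead that the second option in (A3) holds. Let $|\cdot|_\sigma$ be the $\ell^\sigma(V)$ norm with $\sigma=2+\log n$, and put $\Gamma(t)=|\psi(\cdot,t)|_\sigma^2$ for $t\ge0$ and $\Gamma(t)=0$ otherwise. We use the following inequality; see \cite{DGVW}. For each $f$ there is $f^*$, of dual norm $|f|_\sigma$, such that
\[
|f+g|_\sigma^2\le|f|_\sigma^2+2\langle f^*,g\rangle+(\sigma-1)|g|_\sigma^2\qquad\text{for all }g.
\]
Since $n^{1/\sigma}\le e$, we have $\sum_s|\kappa(\cdot,s)|_\sigma\le eY\max_l\eta_l\le e\eta Y/\sqrt\sigma$. Minkowski's inequality now gives \eqref{eq:pi}. In place of \eqref{eq:land} we have the pointwise bounds
\begin{equation}\label{eq:land2}
\|\psi_{m-1}(j_m,\cdot)\|^2\le\Gamma_{m-1},\qquad\psi_{m-1}(j_m,t_m)^2\le\Gamma_{m-1}(t_m).
\end{equation}

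\emph{Closing the estimates.} Put $\Xi=\Gamma+\gamma\eta\Lambda$ and $e_m=\alpha_m\Xi_{m-1}+\gamma\alpha_mh(j_m)$. Both $\eta^2Y^2$ and $\gamma\eta Y$ are at most $\gamma\alpha$, and $\gamma\alpha v\le2e_m$ by \eqref{eq:v}. Moreover,
\[
2\eta Y\sqrt\Gamma\,\|\psi(j,\cdot)\|\le\eta\beta Y^2\Gamma+\gamma\|\psi(j,\cdot)\|^2,\qquad
2\eta Y\sqrt{\Gamma\eta Yv}\le\eta Y\Gamma+\eta^2Y^2v.
\]
So \eqref{eq:w}--\eqref{eq:pi} show that both $\sum_t\pi_m(t)$ and $\E_m\Xi_m-\Xi_{m-1}$ are at most
\[
C\big(e_m+\gamma\|\psi_{m-1}(j_m,\cdot)\|^2\big).
\]
Let
\[
X=\sup_\tau\E\,\Xi_\tau+\E\sum_m\alpha_m\Xi_{m-1},\qquad X_1=\gamma\,\E\sum_m\|\psi_{m-1}(j_m,\cdot)\|^2.
\]
Both are finite, and $X\le C(\Sigma+X_1)$ by \eqref{eq:gron}. By \eqref{eq:land} or \eqref{eq:land2}, the non-initial steps contribute at most $C\gamma(TX+\Sigma)$ to $X_1$. At each of the at most $p$ initial steps, the Cauchy--Schwarz inequality gives $\gamma\|\psi(j,\cdot)\|^2\le\gamma\eta^2T\Lambda\le\eta T\,\Xi$. Hence $X_1\le Cp\gamma TX+C\Sigma$. As $p\gamma T$ is small, $X+X_1\le C\Sigma$. Consequently
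\[
\E\sum_me_m+\E\sum_m\sum_t\pi_m(t)\le C\Sigma.
\]

For each $t$, walker $r$ has at most one step $m$ with $t_m=t$. By optional stopping,
\[
\E\sum_{m\in r}\Gamma_{m-1}(t_m)\le\sum_t\E\sum_m\pi_m(t)\le C\Sigma.
\]
The second bound in \eqref{eq:land} or \eqref{eq:land2} completes the proof.
\end{proof}

It remains to bound the total variance that the walkers meet. Let
\[
\cK=\Big\{h\ge0:\ \sum_{s<M}\bP^sh\le1\Big\},\qquad\Theta=\sup_{h\in\cK}\E\sum_mh(j_m)\le T.
\]
If $h\in\cK$ then $\tilde h\in\cK$. Suppose that the function $h$ of Lemma~\ref{lem:drift} lies in $3M\cK$. Lemmas~\ref{lem:mass} and~\ref{lem:drift} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:drift}
\E\sum\nolimits^*_{m\in r}|\psi_{m-1}(j_m,t_m)|\le C\gamma M\sqrt\Theta.
\end{equation}
This estimate can be fed back into itself.

\begin{lemma}\label{lem:boot}
$\Theta\le Cp$.
\end{lemma}

\begin{proof}
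Fix $h\in\cK$. Let $f(\cdot,t)=\sum_{s<M-t}\bP^sh$, which lies in $[0,1]$ and vanishes for $t\ge M$. Take $\xi_j(t)=\sum_l(P_{jl}-\bP_{jl})f(l,t+1)$. For $t<M$ we have $\bP f(\cdot,t+1)=f(\cdot,t)-h$, so
\[
\E\,\xi_j(t)^2\le\sum_l\bP_{jl}f(l,t+1)^2-f(j,t)^2+2h(j).
\]
With $\Phi=\sum_tf(\cdot,t)^2\le M$, the function $j\mapsto\sum_t\E\,\xi_j(t)^2$ is at most $\bP\Phi-\Phi+2Mh$. By telescoping it lies in $3M\cK$, so \eqref{eq:drift} applies.

For $a\in A$ and $t<M$, we have $(f+\varphi_A)(a,t)=h(a)+\sum_lP_{al}(f+\varphi_A)(l,t+1)$. Backward induction gives $(f+\varphi_A)(a,t)\ge\sum_{x,s}H_A(a;x,s)f(x,t+s)$ for all $a$ and $t$. Hence
\[
\E_m\sum_{x,s}q(x,s)f(x,t_m+s)\le f(j_m,t_m)-h(j_m)+\psi_{m-1}(j_m,t_m).
\]
The left side bounds the conditional mean of $f$ at the next step of the same walker, with $f$ counted as zero if there is no such step. Sum over the non-initial steps of each walker, and bound $h$ by $1$ at the initial step. This yields $\Theta\le p(2+C\gamma M\sqrt\Theta)$. Since $\gamma T\le1$, the claim follows.
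\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}\label{sec:sep}

Fix a walker $r$, with horizon $B$ and functions $b$ and $u=u_r$. Take
\[
\xi_j(t)=b_j(t)+\sum_lP_{jl}u(l,t+1)-u(j,t),
\]
which has mean zero. Let $\phi=1-|u|^2$ for $t\le B$, and $\phi=0$ for $t>B$. For $t\le B$, Jensen's inequality gives $|\xi_j(t)+u(j,t)|^2\le1-\sum_lP_{jl}\phi(l,t+1)$. Therefore
\[
\E|\xi_j(t)|^2\le\phi(j,t)-\sum_l\bP_{jl}\phi(l,t+1).
\]
With $\Phi=\sum_t\phi(\cdot,t)\le M$, the sum of these variances over $t$ is at most $\Phi-\bP\Phi+1$, and so it lies in $2M\cK$. Thus \eqref{eq:drift} applies to the real and imaginary parts of $\xi$.

By backward induction, $(u+\varphi_A)(a,t)$ has the following meaning for $t\le B$. Start the walker at $a$, having made $t$ moves. Pay its output if it stops inside $A$, and otherwise pay the value of $u$ when it is first outside $A$. Then $(u+\varphi_A)(a,t)$ is the expected payment given the data. In particular $|\varphi_A|\le2$, so $|\psi|\le2\eta T$. We use this at the initial step, and \eqref{eq:drift} with Lemma~\ref{lem:boot} at the others, to get
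\begin{equation}\label{eq:total}
\E\sum_{m\in r}|\psi_{m-1}(j_m,t_m)|\le2\eta T+C\gamma M\sqrt p\le C\gamma T.
\end{equation}

For $m\in r$, let $N_m$ be the output if the walker stops during step $m$, and the value of $u$ at its landing otherwise. By the previous paragraph,
\[
\E_mN_m=u(j_m,t_m)+\psi_{m-1}(j_m,t_m).
\]
Let $E_r$ be the event that walkers $1,\dots,r-1$ finish without an abort. The sum in
\[
\hat O_r=u(x_r,0)+\sum_{m\in r}\big(N_m-u(j_m,t_m)\big)
\]
telescopes. So $|\hat O_r|\le1$, and $\hat O_r=O_r$ on $E_{r+1}$. Together with \eqref{eq:total}, this gives
\[
\Big|\E\big[1_{E_{r+1}}O_1\cdots O_r\big]-u_r(x_r,0)\,\E\big[1_{E_r}O_1\cdots O_{r-1}\big]\Big|\le\PP(E_r\setminus E_{r+1})+C\gamma T.
\]
Summing over $r$, the error in the proposition is at most $2\PP(\text{abort})+Cp\gamma T$. Lemma~\ref{lem:mass} finishes the proof. \qed

\subsection{Typical Behavior}

We now let walkers share their starting points. Take the trees defining $\cR_1^{(k)},\dots,\cR_n^{(k)}$ to be independent, and drop the superscript $k$. Let $\varepsilon$ be either of the two values in Theorem~\ref{thm:main}.

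\begin{prop}\label{prop:mom}
Let $i_1,\dots,i_p\in V$, not necessarily distinct. Let $g_1,\dots,g_p$ be complex affine functions with $|g_r|\le1$ on $[-1,1]$. Then
\[
\Big|\E\prod_rg_r(R_{i_r})-\E\prod_rg_r(\cR_{i_r})\Big|\le Cp^{9/4}\varepsilon.
\]
\end{prop}

\begin{proof}
Give $p$ walkers independent random tasks as in Section~\ref{sec:walk}, and apply $g_r$ to the payoffs of walker $r$. The two expectations are then the expected products of the outputs on the graph and on the forest. Condition on the tasks, and let $M$ be one plus the largest horizon. By \eqref{eq:B}, $\E M^2\le Cp^{1/4}L^2$.

Run the walkers on the forest in rounds. In each round, choose a node that carries at least two active walkers and reveal its data. Each walker there then stops or makes one move. Finish when no such node remains. Let $\mathcal N$ be the number of rounds, and let $\mathcal M\le pM$ be the sum over rounds of the number of walkers taking part.

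Two given walkers take the same edge with probability at most $1-\beta$, by (A1). If they do not, the number of active walkers minus the number of occupied nodes decreases. This difference never increases, so $\E\mathcal N\le p/\beta$.

A \emph{collision} occurs in a round in either of two cases. The first is that a walker moves to a node whose type is that of a revealed node, or of a node occupied at the start of the round. The second is that two walkers move to distinct nodes of the same type. By (A2), the $l$th round, if $p'$ walkers take part in it, has a collision with conditional probability at most $\eta p'(l+2p)$. Hence
\begin{equation}\label{eq:coll}
\PP(\text{collision})\le\eta\,\E\big[\mathcal M(\mathcal N+2p)\big].
\end{equation}
This is at most $3\eta p^2M/\beta$.

Up to the first collision, we can run the same rounds on the graph, with the same data and the same moves. Without a collision, the remaining walkers end at distinct unrevealed vertices. On the forest their outputs are then conditionally independent, with means given by the functions $u$ of their remaining tasks. On the graph we apply Proposition~\ref{prop:sep}, with $S$ the revealed set and $|S|=\mathcal N$. The total error is at most $C\eta p^2M/\beta$.

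Alternatively, continue the rounds, also at nodes with a single walker, until all walkers have stopped. Then the outputs agree unless there is a collision. Now $\mathcal N\le\mathcal M$ and $p\le\mathcal M$, so \eqref{eq:coll} is at most $3\eta\,\E\mathcal M^2\le3\eta p^2M^2$. Suppose that each individual is a source with probability at least $\pi_0$. Then the number of rounds of each walker is dominated by a geometric variable, so also $\E\mathcal M^2\le2p^2/\pi_0^2$. Averaging the three bounds over the tasks proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|\theta|\ge1$, and let $N$ be Poisson with mean $\theta^2$. Then $e^{\ii\theta x}=\E(1+\ii x/\theta)^N$. On $[-1,1]$ we have $|1+\ii x/\theta|\le a:=(1+\theta^{-2})^{1/2}$, and $\E a^{2N}=e$. Apply Proposition~\ref{prop:mom} to the functions $(1\pm\ii x/\theta)/a$, with two independent copies of $N$. By the Cauchy--Schwarz inequality, for $i\ne j$,
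\[
\big|\E e^{\ii\theta R_i}-\E e^{\ii\theta\cR_i}\big|+\big|\E e^{\ii\theta(R_i-R_j)}-\E e^{\ii\theta\cR_i}\,\E e^{-\ii\theta\cR_j}\big|\le C|\theta|^{9/2}\varepsilon.
\]
Since $1/n\le\eta\le\varepsilon$, expanding the square shows that the Fourier transforms satisfy
\[
\E\big|\hat\mu(\theta)-\hat\mu_*(\theta)\big|^2\le C|\theta|^{9/2}\varepsilon.
\]
Each $f$ in the definition of $\dist_3$ extends to a $4$-periodic $C^3$ function whose Fourier coefficients satisfy $\sum_ll^6|\hat f_l|^2\le C$. Therefore
\[
\E\,\dist_3(\mu,\mu_*)^2\le C\sum_{l\ne0}l^{-6}\,\E\big|\hat\mu(\pi l/2)-\hat\mu_*(\pi l/2)\big|^2\le C\varepsilon\sum_{l\ge1}l^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $L=1/d$. Put
\[
b=2\max\{\beta,d,n^{-1/2}\}\le1/4,\qquad a=\max\{d,2/(nb)\}\le b/2.
\]
Then $1/(nab)\ge\frac12\min\{1,L^2/n,L/(n\beta)\}$, so it suffices to prove the lower bound $C^{-1}/(nab)$.

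Independently, let each individual be a source with probability $a$. With probability $b$ let it be a \emph{pooler}, who gives weight $1/n$ to everybody. Otherwise let it listen to one uniformly chosen person. Use \eqref{eq:media} with $Z_i^{(k)}=0$ and independent fair signs $Q_i$. Then $\bP_{ij}=(1-a)/n$ and $\bP_{ij}-\E[P_{ij}^2]=b(1-1/n)/n$, so (A1)--(A3) hold. By symmetry, $\mu_*$ has mean zero.

Let $\bar R=n^{-1}\sum_iR_i$. Follow the single edges from $i$ until the first source or pooler, and let $\tau_i$ be the number of moves. Then $R_i=c^{\tau_i+1}Q_j$ if the path ends at a source $j$, and $R_i=c^{\tau_i+1}\bar R$ if it ends at a pooler. If it never ends, $R_i=0$. Solve for $\bar R$ and average over the signs. For independent uniform vertices $I$ and $J$, this gives
\[
\E\bar R^2=\E\big[c^{\tau_I+\tau_J+2}\,G^{-2}\,1(\text{$I$ and $J$ end at the same source})\big],\qquad
G=1-\frac1n\sum_{i\text{ ends at a pooler}}c^{\tau_i+1}.
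\]

Let $m=\lfloor1/b\rfloor$, so that $4\le m\le\sqrt n/2$. Let $\mathcal A$ be the event that the path from $I$ ends at a source after between $m$ and $2m$ moves, and that the path from $J$ meets it after fewer than $m$ moves. Generate the paths vertex by vertex. Each possible length of the first path has probability at least $a(1-2b)^{2m}(1-3m^2/n)\ge a/C$. Given that path, each possible meeting time has probability at least $(1-2b)^m(1-3m^2/n)m/n\ge m/(Cn)$. So $\PP(\mathcal A)\ge am^3/(Cn)$. On $\mathcal A$ the two paths use at most $3m$ vertices, and $c^{\tau_I+\tau_J+2}\ge(1-b/2)^{6m}\ge1/C$.

To bound $G$, condition on two such paths and generate a third from a uniform vertex. Stop it at the first source, pooler or previously used vertex. It makes at least $t$ moves with probability at most $(1-b)^t$. Accounting for the discount and for the two ways of missing a new pooler,
\[
\E[G\mid\text{the two paths}]\le\sum_{t\ge0}(1-b)^t\Big(d+a+\frac{3m+t}n\Big)\le\frac{2a}b+\frac4{nb^2}\le\frac{4a}b.
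\]
Jensen's inequality yields $\E\bar R^2\ge C^{-1}(am^3/n)(b/a)^2\ge C^{-1}/(nab)$.
\end{proof}

\subsection{Explicit Characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Homogeneous networks satisfy (A2) and (A3) with $\eta=1/n$. If $\pi_0>0$, the last statement of Theorem~\ref{thm:main} gives \eqref{eq:conv}. Assume from now on that $\pi_0=0$. Then (A1) holds with
\[
\beta=\Big(1-\frac1n\Big)\Big(1-\E\sum_rP(1,r)^2\Big),
\]
which is bounded below if $\pi_1<1$. Theorem~\ref{thm:main} therefore gives the sufficiency in part 1.

Put $\delta=d/(c+d)$, and let $y_j$ be the mean of $Z_j^{(k)}$ given the mark of $j$. Given the marked graph, the stationary opinions have mean vector
\begin{equation}\label{eq:mean}
\mathbf m=\delta\sum_{t\ge0}(1-\delta)^tP^ty
\end{equation}
and variances at most $d^2\sum_s(1-d)^{2s}\le d$. The same holds on the tree.

\emph{Necessity in part 1.} Suppose that $c_n/d_n\ge an$ along a subsequence, where we are free to decrease $a>0$. Run a walker from a uniform vertex, with a geometric horizon of mean $c/d$. Given the graph, let $h_j$ be the probability that it visits $j$, and $w_j$ the probability that it stops there. By \eqref{eq:mean}, the average opinion is $\bar R=\sum_jw_jQ_j$. The variable $h_j$ does not depend on $\omega_j$. Also $w_j=h_j$ when $P_{jj}=1$, which has probability at least $\pi_1/n$. Hence
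\[
\E\bar R^2=\sum_j\E w_j^2\ge\frac{\pi_1}n\sum_j\E h_j^2\ge\pi_1\Big(\frac1n\sum_j\E h_j\Big)^2.
\]

To bound the expected range $\sum_j\E h_j$, we use an auxiliary network with $d'=1/(1+an)$ and $c'=1-d'$. Turn each individual independently into a source with probability $d'$, and use \eqref{eq:media} with $Q_i=1$ and $Z_i^{(k)}=0$. The same $\eta$ and $\beta$ are admissible. The mean opinion on its tree is $c'/(1+c')\ge1/3$ for large $n$. By Theorem~\ref{thm:main}, its expected average opinion is at least $1/4$ if $a$ is small and $n$ is large. This average is at most the probability that the walker visits a source. That probability is at most $d'\sum_j\E h_j$, since the original horizon is stochastically longer.

Thus $\sum_j\E h_j\ge an/4$, and $\E\bar R^2\ge\pi_1a^2/16$. As $\E\cR^*=0$, statement \eqref{eq:conv} fails.

\emph{Part 2.} Now $\pi_1\in\{0,1\}$. Along indices with $c_n/d_n\le n^{1/4}$ we have $\eta L^2\to0$, and Theorem~\ref{thm:main} applies. So assume $c_n/d_n>n^{1/4}$, which gives $d\le\delta\le n^{-1/4}$. Let $\bar y=\E y_1$. On the tree a walker sees i.i.d.\ marks, so $\cR^*\to\bar y$ in $L^2$. It remains to show that $\mathbf m_I\to\bar y$ in probability, for a uniform vertex $I$.

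If $\pi_1=1$, the walk follows a uniform random map of $V$ that is independent of the marks. From $I$ it runs into a cycle of length $\mathcal L$. We have $\mathcal L\to\infty$ in probability, because the path makes $O(\sqrt n)$ moves on average before closing, and each move closes a cycle of length at most $l$ with probability at most $l/n$. In \eqref{eq:mean}, no $y_j$ has weight above $\delta+1/\mathcal L$. Hence $\E(\mathbf m_I-\bar y)^2\le\delta+\E[1/\mathcal L]\to0$.

If $\pi_1=0$, fix $\epsilon\in(0,1/2)$. Choose $b\in(0,1/2)$ such that $\PP(\max_rP(1,r)>1-b)\le\epsilon$, and call an edge \emph{heavy} if its weight exceeds $1-b$. Each vertex has at most one heavy inbound edge. Let $m=\lceil2\log_2n\rceil$, and let $\mathcal E$ be the event that the heavy edges contain no cycle and no path of length $m$. Counting these in expectation gives
\[
\PP(\mathcal E^c)\le\sum_{l\ge1}\epsilon^l+n\epsilon^m\le2\epsilon+1/n.
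\]
Put $T=\lfloor n^{1/10}\rfloor$ and $l=\lfloor\sqrt T\rfloor$. On $\mathcal E$, a walker follows any prescribed route of $l$ edges with probability at most $(1-b)^{\lfloor l/m\rfloor}=o(1/n)$.

Run a walker from a given vertex for $T$ moves, generating the graph along the way. Count a collision when an edge used for the first time leads to a vertex already visited. Two or more collisions have probability at most $(T^2/n)^2=o(1/n)$. With exactly one collision, the walker closes a cycle and follows it until it takes a new edge. After that it sees only new vertices. So on $\mathcal E$, outside an event of probability $o(1/n)$, at most $l+1$ of its positions are repeats.

The marks of the successive new vertices are i.i.d. By Hoeffding's inequality, the probability that $\mathcal E$ holds and the average of $y$ over the first $T$ positions differs from $\bar y$ by more than $\epsilon$ is $o(1/n)$. Markov's inequality and a union bound over the starting vertex now give
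\[
\PP\Big(\mathcal E,\ \Big\|\frac1T\sum_{s<T}P^sy-\bar y\Big\|_\infty>3\epsilon\Big)\to0.
\]
Replacing $y$ by $T^{-1}\sum_{s<T}P^sy$ changes \eqref{eq:mean} by at most $2\delta T\to0$ in the supremum norm. Since $\epsilon$ is arbitrary, $\|\mathbf m-\bar y\|_\infty\to0$ in probability.
\end{proof}

\end{document}
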